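\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Generic linear forms and initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca proved that, modulo generic linear forms, the Hilbert function of $R/I$
is bounded above by that of $R/\ini(I)$. This implies Vasconcelos' conjecture
on reduction numbers. We give a direct proof which needs no generic initial
ideal, weight vector or degeneration. Generic linear forms are homogeneous for
a suitable multigrading, and the theorem follows by taking the top component
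of one linear relation.
\end{abstract}

\maketitle

\section{Generic linear forms and initial ideals}

Throughout, $R=K[x_1,\dots,x_n]$ is a polynomial ring over an infinite field
$K$, $I$ is a homogeneous ideal of $R$, and $\tau$ is a term order. The
reduction number $r(R/I)$ can be described as the top degree of the Artinian
algebra obtained from $R/I$ by factoring out $\dim R/I$ generic linear forms.
Vasconcelos \cite[Conjecture 7.2]{V} predicted the inequality
\[
r(R/I)\leq r(R/\ini_\tau(I)).
\]
Bresinsky and Hoa \cite{BH} established it in generic coordinates, and the
general case was settled independently by Conca \cite{C} and Trung \cite{T}.
Trung used the flat degeneration of $I$ attached to a weight vector. Conca
proved a stronger statement on Hilbert functions, by comparing the generic
initial ideals of $I$ and $\ini_\tau(I)$ through exterior powers. This statement
also has a proof by degeneration, which extends to Tor modules; see Caviglia
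and Murai \cite[Proposition 2.6 and Remark 2.7]{CM}, who attribute the case of
linear forms to Caviglia's thesis.

In this note we give a more elementary proof of Conca's result
\cite[Theorem 1.1]{C}:

\begin{theorem}
\label{main}
If $0\leq p\leq n$ and $J\subset R$ is generated by $p$ generic linear forms,
then
\[
\dim_K [R/(I+J)]_j\leq \dim_K [R/(\ini_\tau(I)+J)]_j
\qquad\text{for every } j\in\mathbf N.
\]
\end{theorem}

The conjecture is the case $p=\dim R/I=\dim R/\ini_\tau(I)$ and
$j=r(R/\ini_\tau(I))+1$, in which the right hand side is zero.

We work with linear forms whose coefficients are indeterminates. Let
$u=(u_{ki})$ be a $p\times n$ matrix of new variables and set
\[
y_k=\sum_{i=1}^n u_{ki}x_i,\qquad F=K(u),\qquad B=F[x]/(y_1,\dots,y_p).
\]
For $a\in K^{p\times n}$, let $J_a\subset R$ be the ideal generated by the forms
obtained from $y_1,\dots,y_p$ by putting $u=a$. The first lemma is the standard
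fact which gives the word ``generic'' its meaning; compare \cite[Section 1]{T}
and \cite[Lemma 2.1]{CM}. We include the proof for completeness.

\begin{lemma}
\label{generic}
For all $a$ in a non-empty Zariski open subset of $K^{p\times n}$, the Hilbert
function of $R/(I+J_a)$ over $K$ equals that of $B/IB$ over $F$.
\end{lemma}

\begin{proof}
Let $Q=(I,y_1,\dots,y_p)\subset K[u,x]$. The space $[QF[x]]_j$ is spanned by a
basis of $I_j$ and the monomial multiples of the $y_k$ of degree $j$. At $u=a$
these elements span $[I+J_a]_j$. The rank of a matrix cannot grow under
substitution, so $\dim_K[I+J_a]_j\leq\dim_F[QF[x]]_j$. Now pick finitely many
elements of $Q$ whose initial monomials in $x$ generate $\ini_\tau(QF[x])$. If
none of their leading coefficients vanishes at $a$, these monomials lie in
$\ini_\tau(I+J_a)$, which gives the opposite inequality for all $j$.
\end{proof}

The comparison between $I$ and $\ini_\tau(I)$ takes a single step.

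\begin{lemma}
\label{key}
Let $f_1,\dots,f_r\in R$ be non-zero polynomials with initial terms
$m_1,\dots,m_r$. If the $f_s$ are linearly dependent over $F$ in $B$, then so
are the $m_s$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the unit vectors of $\mathbf N^n$ and let $e$ be their
sum. Grade $K[u,x]$ by
\[
\deg x_i=e_i,\qquad \deg u_{ki}=e-e_i,
\]
and order the degrees by $\tau$, as exponent vectors. Each $y_k$ is homogeneous
of degree $e$, so the ideal $Y=(y_1,\dots,y_p)$ of $K[u,x]$ is homogeneous.

Take a dependence relation among the $f_s$. After clearing denominators and
dropping zero coefficients, it reads
\[
\sum_s c_sf_s\in Y,\qquad 0\neq c_s\in K[u].
\]
If $c_s'\in K[u]$ is the top homogeneous component of $c_s$, then the top
component of $c_sf_s$ is $c_s'm_s$. Let $\delta$ be the largest of the degrees of
the $c_s'm_s$. Taking the component of degree $\delta$ of the relation, we get
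\[
\sum_{\deg (c_s'm_s)=\delta} c_s'm_s\in Y.
\]
The sum is non-empty and the $c_s'$ are non-zero, so the $m_s$ are dependent
in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The initial terms of the non-zero elements of $I_j$ span $[\ini_\tau(I)B]_j$
over $F$. Choose $f_1,\dots,f_r\in I_j$ whose initial terms form a basis of this
space. By Lemma \ref{key} the $f_s$ are independent in $B$, hence
\[
\dim_F[IB]_j\geq r=\dim_F[\ini_\tau(I)B]_j.
\]
Subtract both sides from $\dim_F B_j$ and apply Lemma \ref{generic} to $I$ and
to $\ini_\tau(I)$.
\end{proof}

\begin{remark}
\label{weights}
The proof is independent of the characteristic and gives one open set of ideals
$J$ for all degrees $j$. It also covers the variant in \cite[Remark 1.7]{C},
where $\tau$ is replaced by a weight $\omega\in\mathbf R^n$. In that case one
takes $m_s$ to be the initial form of $f_s$ and uses the $\mathbf R$-grading
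$\deg x_i=\omega_i$, $\deg u_{ki}=-\omega_i$.
\end{remark}

\begin{remark}
\label{credit}
The idea of giving multidegrees to generic coefficients is Conca's. In
\cite[Lemma 1.5]{C} he grades the entries of a generic matrix $g$ in order to
compare the supports of $g(\wedge^d V)$ and $g(\wedge^d\ini_\tau(V))$, where $V$
is a $d$-dimensional space of forms. He then passes from supports to generic
initial spaces, and from these to Hilbert functions by means of the reverse
lexicographic order. What we add is the observation that, when coefficients and
variables are graded together, the ideal of the generic linear forms is itself
homogeneous. This makes the exterior powers and both of the later steps
unnecessary.
\end{remark}

\begin{remark}
\label{comparison}
The simplest earlier proof that we know is the degeneration argument of
\cite{CM}, restricted to $\Tor_0$. Besides the existence of the generic Hilbert
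function (our Lemma \ref{generic}), it has three steps:
\begin{enumerate}
\item find an integral weight with the same initial ideal as $\tau$, by
\cite[Proposition 15.16]{E};
\item form the associated family of diagonal translates $D_\lambda(I)$, identify
its limit at $\lambda=0$ with $\ini_\tau(I)$, and apply semicontinuity in
$\lambda$ to $D_\lambda(I)+J$;
\item change coordinates to reach $I+D_\lambda^{-1}(J)$, and compare
$D_\lambda^{-1}(J)$ with a generic ideal of linear forms.
\end{enumerate}
Lemma \ref{key} replaces all three. Its grading reflects the same symmetry
under diagonal matrices, but the term order is used as it is given and neither
ideal is moved. The only fact it needs is that a homogeneous ideal contains the
components of its elements.
\end{remark}

\section{Generic coordinates and initial ideals}

On the way to Theorem \ref{main}, Conca obtains a comparison of generic initial
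spaces which is of independent interest. Although our proof bypasses that
comparison, it can be used to recover it. We first note that it yields the case
$\Tor_0$ of \cite[Remark 2.7]{CM}.

\begin{proposition}
\label{translate}
Let $H\subset R$ be a homogeneous ideal. For generic $g\in\GL_n(K)$,
\[
\dim_K[R/(I+g(H))]_j\leq\dim_K[R/(\ini_\tau(I)+g(H))]_j
\qquad\text{for every } j\in\mathbf N.
\]
\end{proposition}

\begin{proof}
Take $p=n$, let $h_1,\dots,h_t$ be forms generating $H$, and set
$z_l=h_l(y_1,\dots,y_n)$. At an invertible matrix $u=a$, the $z_l$ become
generators of $g(H)$, where $g(x_k)=\sum_i a_{ki}x_i$. The proofs in Section 1
use only two properties of the $y_k$: they are forms in $x$ with coefficients
in $K[u]$, and they are homogeneous for the $\mathbf N^n$-grading. The $z_l$
have both properties, the multidegree of $z_l$ being $(\deg h_l)e$. Hence the
same proofs apply with $B=F[x]/(z_1,\dots,z_t)$.
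\end{proof}

For $H=(x_1^k)$ this is the inequality behind Wiebe's result
\cite[Proposition 2.9]{W} that the Lefschetz properties pass from an Artinian
algebra $R/\ini_\tau(I)$ to $R/I$. Another choice of $H$ gives
\cite[Corollary 1.6]{C}. As usual, $\Gin_\sigma(V)$ denotes $\ini_\sigma(g(V))$
for generic $g$.

\begin{corollary}
\label{gins}
Let $\sigma$ be a term order and $V\subset R_j$ a subspace. List the monomials
of $\Gin_\sigma(V)$ as $v_1>_\sigma\dots>_\sigma v_d$ and those of
$\Gin_\sigma(\ini_\tau(V))$ as $w_1>_\sigma\dots>_\sigma w_d$. Then
$v_i\geq_\sigma w_i$ for every $i$.
\end{corollary}

\begin{proof}
Fix $i$, and let $U\subset R_j$ be spanned by the monomials $<_\sigma w_i$. By
Gaussian elimination, a subspace $W\subset R_j$ has exactly $\dim(W+U)-\dim U$
initial monomials with respect to $\sigma$ which are $\geq_\sigma w_i$. Apply
Proposition \ref{translate} in degree $j$ to the ideals generated by $V$ and
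$U$, and to the inverse of a generic matrix $g$. After acting by $g$ we obtain
\[
\dim(g(V)+U)\geq\dim(g(\ini_\tau(V))+U)=i+\dim U.
\]
So at least $i$ of the monomials $v_1,\dots,v_d$ are $\geq_\sigma w_i$.
\end{proof}

\end{document}
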